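\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}

\title{Minimum supports of eigenfunctions of Johnson graphs:\\ a linear threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We find the least number of nonzeros of an eigenfunction of the Johnson graph $J(n,w)$, $n\ge 2w$, with the eigenvalue $\lambda_i=(w-i)(n-w-i)-i$, $1\le i\le w$, whenever $n\ge Ci$, where $C$ is an absolute constant. This number is $2^i\binom{n-2i}{w-i}$ for $n>2w$ and $2^i\binom{n-2i}{w-i-1}$ for $n=2w$. In both cases the extremal function is unique up to a permutation of coordinates and a scalar factor. Both formulas may fail when $n$ is close to $2i$.
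\end{abstract}

\section{Introduction}

A {\it $\lambda$-eigenfunction} of a graph is a real-valued function $f\not\equiv0$ on its vertices such that, for each vertex $x$, the values of $f$ at the neighbors of $x$ add up to $\lambda f(x)$. The {\it support} $\supp(f)$ consists of the vertices where $f$ does not vanish.

We write $|x|$ for the number of ones in a binary vector $x$ and $\bar x$ for the complementary vector. The {\it Johnson graph} $J(n,w)$ has the vertex set $\{x\in\{0,1\}^n:|x|=w\}$, and its edges join vectors that differ in two positions. Complementation identifies $J(n,w)$ with $J(n,n-w)$, so it is enough to consider $n\ge2w$. The eigenvalues are then $\lambda_i(n,w)=(w-i)(n-w-i)-i$, $0\le i\le w$.

The difference of two perfect codes, Steiner triple systems or equitable 2-partitions with the same parameters gives an eigenfunction. This leads to the problem of finding the smallest support of an eigenfunction with a given eigenvalue; see \cite{KMP} and the survey \cite{SV}. For the Hamming graphs it was solved in \cite{VV}, \cite{V21}.

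For the Johnson graphs the minimum is $2^w$ when $i=w$ \cite{FP}, \cite{Hwang}. Vorob'ev, Mogilnykh and Valyuzhenich \cite{VMV} proved that it equals $2^i\binom{n-2i}{w-i}$ for $n\ge n_0(i,w)$ and described the extremal functions. They left open the problem of estimating $n_0(i,w)$. In \cite{MVV} the same authors reduced the case $i=1$ to a comparison of explicit binomial expressions, and observed that for $n=2w$ the answer is different.

In this paper we show that the only condition needed is $n\ge Ci$, where $C$ is an absolute constant. The theorem of \cite{VMV} then holds for every $w$ with $i\le w<n/2$. For $w=n/2$ the minimum is $2^i\binom{n-2i}{w-i-1}$, and the extremal function is again unique (Theorem \ref{main}). Since the eigenvalue $\lambda_i$ exists only for $n\ge2i$, the condition is best possible up to the value of $C$. It follows that the best value of $n_0(i,w)$ is exactly $2w+1$ whenever $2w\ge Ci$. We do not settle the range $2i\le n<Ci$; examples at the end of the paper show that the answer there is not always the same.

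The proof uses the partial differences of \cite{VMV}. From \cite{VV} we take the idea of combining differences with restrictions and working in sums of consecutive eigenspaces. When $w/n$ is bounded away from $1/2$, we finish by an exact count. The main step is the case where $w/n$ is close to $1/2$. There we prove that on the support of a nearly optimal function some coordinate is constant, or two coordinates are equal or opposite.

\section{Preliminaries}

\subsection{Polynomials and eigenspaces of Johnson graphs}

The {\it degree} of a function on $J(n,w)$ is the least degree of a real polynomial in $x_1,\dots,x_n$ that agrees with it on the vertices. We put $x_R=\prod_{u\in R}x_u$ and $\langle f,g\rangle=\sum_x f(x)g(x)$. Let $U_k$ be the eigenspace for $\lambda_k(n,w)$. Let $\HH_k$ be the span of the polynomials $(x_{u_1}-x_{v_1})\cdots(x_{u_k}-x_{v_k})$ with $2k$ distinct indices; $\HH_0$ consists of the constants. Note that $h(\bar x)=(-1)^kh(x)$ for $h\in\HH_k$.

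The following facts are known. The last one is Blekherman's theorem, see \cite{FM}.

\begin{theorem}[\cite{Delsarte}, \cite{Filmus}, \cite{FM}]\label{harm}
Let $0\le k\le\min(w,n-w)$.

1. Restriction to the vertices of $J(n,w)$ is an isomorphism of $\HH_k$ onto $U_k$. The functions of degree at most $k$ form the space $U_0\oplus\dots\oplus U_k$.

2. For a nonzero $h\in\HH_k$ we have $\sum_{|x|=w}h(x)^2=c(h)\binom{n-2k}{w-k}$, where $c(h)>0$ does not depend on $w$.

3. A polynomial of degree at most $j\le n/2$ agrees on $\{0,1\}^n$ with a sum of terms $h\cdot(x_1+\dots+x_n)^e$, where $h\in\HH_l$ and $l+e\le j$.
\end{theorem}

Two functions are {\it equivalent} if one is obtained from the other by a permutation of coordinates and a multiplication by a nonzero scalar. The extremal function of \cite{VMV} is
$$f^{i,w,n}(x)=\prod_{k=1}^i(x_{2k-1}-x_{2k}).$$
For $1\le i<w$ we also define a function on $J(2w,w)$, which for $i=1$ appears in \cite{MVV}:
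$$g^{i,w}(x)=(x_1+x_2-1)\prod_{k=2}^i(x_{2k-1}-x_{2k}).$$

\begin{proposition}\label{constr}
1. If $J(n-2,w-1)$ has a $\lambda_{i-1}(n-2,w-1)$-eigenfunction $g$, then the function equal to $g$ for $(x_{n-1},x_n)=(1,0)$, to $-g$ for $(x_{n-1},x_n)=(0,1)$ and to zero elsewhere is a $\lambda_i(n,w)$-eigenfunction of $J(n,w)$.

2. The functions $f^{i,w,n}$ and $g^{i,w}$ are $\lambda_i$-eigenfunctions with $2^i\binom{n-2i}{w-i}$ and $2^i\binom{2w-2i}{w-i-1}$ nonzeros respectively.
\end{proposition}
\begin{proof}
If $g$ is given by $h\in\HH_{i-1}$, then the new function is given by $(x_{n-1}-x_n)h\in\HH_i$. This operation doubles the support. Up to equivalence, repeating it produces $f^{i,w,n}$ from a constant. It also produces $g^{i,w}$ from the function $x_1+x_2-1$ on $J(2m,m)$, $m=w-i+1$, which has degree one, zero sum and $2\binom{2m-2}{m-2}$ nonzeros.
\end{proof}

We state the known result for $i=w$ in terms of coefficients.

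\begin{theorem}[\cite{Hwang}, \cite{LZ}, \cite{KMP}]\label{trade}
Let $F=\sum_{|R|=i}c_Rx_R$ be a nonzero polynomial such that $\sum_{R\supset I}c_R=0$ for every set $I$ of size $i-1$. Then $F$ has at least $2^i$ monomials. If it has exactly $2^i$, then it is equivalent to $\prod_{k=1}^i(x_{2k-1}-x_{2k})$.
\end{theorem}

\subsection{Reduction lemma}

We say that a function $f\not\equiv0$ on $J(n,w)$ has {\it type} $(i,j)$ if $\deg f\le j$ and $f$ is orthogonal to all functions of degree less than $i$. Here $i$ is any integer, and for $i\le0$ the second condition is empty. Necessarily $j\ge0$ and $i\le j$. The $\lambda_i(n,w)$-eigenfunctions are the functions of type $(i,i)$.

For a set $T$ of coordinates and $\alpha\in\{0,1\}^T$, the {\it restriction} $f^\alpha$ is the function on $J(n-|T|,w-|\alpha|)$ obtained by fixing the coordinates in $T$ to be $\alpha$. For $T=\{u,v\}$ the function $f_{u,v}=f^{10}-f^{01}$ is the {\it partial difference} of \cite{VMV}.

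The coordinates $u,v$ are {\it twins} if $f$ is invariant under their transposition, that is, if $u=v$ or $f_{u,v}\equiv0$. This is an equivalence relation, and a nonconstant function has at least two classes of twins.

We say that $f$ has a {\it relation} in $T$ if one of the equalities
$$x_u=0,\qquad x_u=1,\qquad x_u=x_v,\qquad x_u=1-x_v\qquad(u,v\in T,\ u\ne v)$$
holds on the whole of $\supp(f)$. If $T$ is not mentioned, it is the set of all coordinates. In the first two cases the coordinate $u$ is called {\it frozen}.

\begin{lemma}\label{red}
Let $f$ be a function of type $(i,j)$ on $J(n,w)$, $0<w<n$.

1. A nonzero partial difference of $f$ has type $(i-1,j-1)$.

2. Let $j+|T|\le\min(w,n-w)$. Then each $f^\alpha$, $\alpha\in\{0,1\}^T$, is orthogonal to the functions of degree less than $i-|T|$. Moreover,
$$f^\alpha=h_0(\alpha)+\dots+h_j(\alpha),$$
where $h_k(\alpha)\in\HH_k$ is a polynomial in the variables outside $T$ whose coefficients are polynomials in $\alpha$ of degree at most $j-k$. If $h_k(\alpha)\ne0$, then $f^\alpha\not\equiv0$ and $\deg f^\alpha\ge k$.

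3. If $j<\min(w,n-w)$ and $u$ is frozen, then the nonzero restriction with $T=\{u\}$ has type $(i,j-1)$.
\end{lemma}
\begin{proof}
Let $f$ be given by a multilinear polynomial $P$ of degree at most $j$.

1. The monomials of $P$ containing neither $x_u$ nor $x_v$ cancel in $f_{u,v}$. Also $\langle f_{u,v},q\rangle=\langle f,(x_u-x_v)q\rangle$ for every polynomial $q$ in the other variables.

2. The indicator of the condition that $x$ equals $\alpha$ on $T$ has degree $|T|$, which gives the first claim. Write $P=\sum_{I\subseteq T}x_IP_I$, where $P_I$ depends on the other variables and $\deg P_I\le j-|I|$. Expand each $P_I$ by Theorem \ref{harm}(3), and replace the sum of the variables outside $T$ by $w-|\alpha|$. This gives the decomposition. The last claim follows from Theorem \ref{harm}(1).

3. The polynomial $h_j(\alpha)$ does not depend on $\alpha$, and it vanishes because one of the two restrictions does. The other restriction $g$ satisfies $\langle g,q\rangle=\langle f,q\rangle$.
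\end{proof}

Given $f$, we write $\E$ for the average over $x\in\supp(f)$. Put $y_u=1-2x_u$ and $Y_P=\sum_{u\in P}y_u$. The sum of all the $y_u$ is $n-2w$. If $f^0$ is the restriction to $x_u=0$, then
\begin{equation}\label{avg}
|\supp(f^0)|=\frac{1+\E y_u}{2}\,|\supp(f)|,\qquad
|\supp(f_{u,v})|\le\frac{1-\E y_uy_v}{2}\,|\supp(f)|.
\end{equation}

\subsection{Functions of small degree}

The two auxiliary lemmas of this subsection use the degree only. Bounds of the kind given in the first one are studied in \cite{ABPSS}, \cite{ABSS}. For much more on the subject of the second one see \cite{V23}.

\begin{lemma}\label{deg}
Let $f\not\equiv0$ be a function on $J(n,w)$, $n\ge2w$, with $\deg f\le j\le w$. Then $|\supp(f)|\ge\binom{n-j}{w-j}$, unless $n=2w$ and $f(\bar x)=(-1)^jf(x)$ for all $x$. In the latter case $|\supp(f)|\ge2\binom{n-j-1}{w-j-1}$.
\end{lemma}
\begin{proof}
We use induction on $n$. The cases $j=0$ and $j=w$ are trivial, so let $0<j<w$.

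Let $n=2w$. Suppose that $g\not\equiv0$ has degree at most $k<w$ and $g(\bar x)=\pm g(x)$. Exactly half of the nonzeros of $g$ have $x_1=1$, so the statement for $J(n-1,w-1)$ gives $|\supp(g)|\ge2\binom{n-k-1}{w-k-1}$. This proves the last claim. Outside the exceptional case we take $g(x)=f(x)-(-1)^jf(\bar x)$, which is nonzero and has degree at most $j-1$. Then $2|\supp(f)|\ge|\supp(g)|\ge2\binom{n-j}{w-j}$.

Let $n>2w$. We may assume that $f$ has a zero. Consider the restrictions $f^0,f^1$ at a coordinate $u$, which is arbitrary if $n>2w+1$. If $n=2w+1$, we use the connectedness of the graph that joins disjoint $w$-subsets. It gives disjoint $x,x'$ with $f(x)\ne0=f(x')$, and we let $u$ be the position where both are zero. In all cases neither $f^0$ nor $f^1$ is exceptional.

If both restrictions are nonzero, then $f$ has at least $\binom{n-1-j}{w-j}+\binom{n-1-j}{w-1-j}=\binom{n-j}{w-j}$ nonzeros. Otherwise the nonzero one has degree at most $j-1$ by Lemma \ref{red}(3). It then has at least $\binom{n-j}{w-j}$ nonzeros if it is $f^1$, and at least $\binom{n-j}{w-j+1}\ge\binom{n-j}{w-j}$ if it is $f^0$.
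\end{proof}

\begin{lemma}\label{cube}
A real polynomial $p$ of degree at most $r\le t$ that is not identically zero on $\{0,1\}^t$ has at least $2^{t-r}$ nonzeros there. If $r\ge1$ and equality holds, then $p$ has a relation.
\end{lemma}
\begin{proof}
Take $p$ multilinear, and let $cx_I$ be a term of the largest degree. For every assignment $z$ of the variables outside $I$ the resulting polynomial contains $cx_I$, so it has a nonzero. This gives the bound.

In the case of equality $|I|=r$ and this nonzero $\xi(z)$ is unique. Hence the resulting polynomial is $c\prod_{u\in I}(x_u-1+\xi_u(z))$. Fix $u\in I$. The coefficient $c(\xi_u(z)-1)$ of $x_{I\setminus\{u\}}$ has degree at most one in $z$. An affine function with values in $\{0,1\}$ is a constant, $z_v$ or $1-z_v$, which gives a relation.
\end{proof}

\subsection{Eigenfunctions with a large class of twins}

Fix $t$ and denote by $[X^k]$ the coefficient of $X^k$. For integers $d\ge0$ and $s$ put
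$$b_d(s)=[X^{s+d}](1-X)^d(1+X)^t.$$
Then $b_0(s)=\binom ts$, $b_{d+1}(s)=b_d(s+1)-b_d(s)$, and $b_d(s)=0$ for $s<-d$. By Newton's formula,
\begin{equation}\label{newton}
\binom t{s+k}=\sum_{d=0}^k\binom kd b_d(s).
\end{equation}

\begin{lemma}\label{kraw}
If $s\ge-d$ and $t-2s-d\ge2\sqrt{d(t+d)}$, then $b_d(s)>0$.
\end{lemma}
\begin{proof}
The case $d=0$ is clear. Let $d\ge1$, $M=t+d$, $k=s+d$ and $\mu=M-2k\ge2\sqrt{dM}$. We use the reciprocity and the recurrence for Krawtchouk polynomials \cite[Chapter 5]{MS}. They show that $b_d(s)$ is a positive multiple of $P_d$, where
$$P_0=1,\qquad P_1=\mu,\qquad P_{e+1}=\mu P_e-e(M-e+1)P_{e-1}.$$
Since $eM\le\mu^2/4$, induction gives $P_{e+1}\ge\mu P_e/2>0$ for all $e<d$.
\end{proof}

The count in the next proof is modelled on the induction of \cite{VV}. Its first step is the argument of Frankl and Pach \cite{FP} for null designs.

\begin{proposition}\label{big}
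Let $f$ be a $\lambda_i(n,w)$-eigenfunction of $J(n,w)$, $1\le i\le w$. Suppose that there is a set $V$ of $t$ pairwise twin coordinates with
$$2w+2\sqrt{(i+1)n}\le t\le n-2i.$$
Then $|\supp(f)|\ge2^i\binom{n-2i}{w-i}$, and equality implies that $f$ is equivalent to $f^{i,w,n}$.
\end{proposition}
\begin{proof}
Put $a=w-i$. By Lemma \ref{kraw}, $b_d(s)>0$ for $d\le i+1$ and $-d\le s\le a$. So for $d\le i$ the function $b_d(s)$ is zero for $s\le-d-1$ and strictly increasing for $-d-1\le s\le a$.

Let $L$ be the complement of $V$. Average a polynomial of degree $i$ representing $f$ over the permutations of $V$, and substitute $\sum_{v\in V}x_v=w-\sum_{u\in L}x_u$. We see that $f$ is given by a polynomial $F=\sum_{R\subseteq L}c_Rx_R$ of degree $i$. Fix $T\subseteq L$ with $|T|=i$ and $c_T\ne0$, and put $Z=L\setminus T$. Note that $|Z|\ge i$. Write
$$F=\sum_{D\subseteq T}x_{T\setminus D}\,G_D(z),$$
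where $z$ stands for the variables in $Z$ and $\deg G_D\le|D|$.

We first show that all the $G_D$ are nonzero. Let $I\subseteq L$ and $|I|<i$. Take $V'\subseteq V$ of size $i-1$ and an injection $\pi:I\to V'$. The polynomial
$$q=\prod_{u\in I}(x_u-x_{\pi(u)})\prod_{v\in V'\setminus\pi(I)}(1-x_v)$$
has degree $i-1$, so $\langle f,q\rangle=0$. If there is $u\in I\setminus R$, then the transposition of $u$ and $\pi(u)$ shows that $\langle x_R,q\rangle=0$. If $I\subseteq R$, then $x_Rq=x_R\prod_{v\in V'}(1-x_v)$ on the vertices. In this case $\langle x_R,q\rangle=\nu(|R|)$, where $\nu(r)=\binom{n-r-i+1}{w-r}$. Therefore
\begin{equation}\label{null}
\sum_{R\supseteq I}c_R\,\nu(|R|)=0\qquad\text{for }|I|<i.
\end{equation}
By inclusion and exclusion, the sum of $c_R\nu(|R|)$ over the sets $R$ with $R\cap T=T\setminus D$ equals $(-1)^{|D|}c_T\nu(i)\ne0$. Hence $G_D\ne0$.

Now we count the nonzeros. Let $\xi\in\{0,1\}^T$ and $z\in\{0,1\}^Z$. The number of vertices equal to $(\xi,z)$ on $L$ is $\binom t{w-|\xi|-|z|}$. By (\ref{newton}), it is the sum of $b_{|D|}(a-|z|)$ over all sets $D\subseteq T$ on which $\xi$ is zero. If $G_D(z)\ne0$, then $F(\xi,z)\ne0$ for some $\xi$ that is zero on $D$. All terms are nonnegative, so
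\begin{equation}\label{count}
|\supp(f)|\ge\sum_{D\subseteq T}\ \sum_{z:\,G_D(z)\ne0}b_{|D|}(a-|z|).
\end{equation}

Fix $D$ and put $d=|D|$. Choose a set $W\subseteq Z$ of size $d$ that contains the variables of a monomial of $G_D$ of the largest degree. Every $z'\in\{0,1\}^{Z\setminus W}$ extends to a nonzero $z$ of $G_D$, and $|z|\le|z'|+d$. So the inner sum in (\ref{count}) is at least
\begin{equation}\label{inner}
\sum_{z'}b_d(a-d-|z'|)=[X^a](1-X)^d(1+X)^{n-i-d}.
\end{equation}
Summing over $D$, we obtain
$$|\supp(f)|\ge[X^a](1+X)^{n-2i}\bigl((1-X)+(1+X)\bigr)^i=2^i\binom{n-2i}{a}.$$

Suppose that equality holds. Let $z$ be a nonzero of $G_D$ with $|z|\le d$, and let $z'$ be its part outside $W$. If $z$ is not the indicator of $W$, then $|z|<|z'|+d$. This gives $b_d(a-|z|)>b_d(a-d-|z'|)$, so the inner sum exceeds (\ref{inner}), a contradiction. A multilinear polynomial of degree at most $d$ is determined by its values on the vectors of weight at most $d$. Hence $G_D$ is a multiple of $x_W$. Thus $F$ consists of $2^i$ monomials of degree $i$, and it remains to apply (\ref{null}) and Theorem \ref{trade}.
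\end{proof}

\subsection{Nearly balanced Johnson graphs}

In this subsection $w$ may exceed $n/2$, and $\varepsilon=10^{-4}$. Put
$$w^*=\begin{cases}\min(w,n-w),&\text{if }|n-2w|\ge2,\\ \min(w,n-w)-1,&\text{if }|n-2w|\le1.\end{cases}$$
When one coordinate is fixed and deleted, $w^*$ decreases by at most one, and so $n-2w^*$ increases by at most one.

For a function $f$ on $J(n,w)$ with a specified type $(i,j)$, $j\le w^*$, we define
$$N=n-i-j,\qquad A=w^*-j,\qquad \kappa(f)=e^{20j/N}\,\frac{|\supp(f)|}{2^i\binom NA}.$$
We always have $N-2A=(n-2w^*)+(j-i)\ge2$. So $A$ stays in the range where $\binom NA$ increases with $A$. We call $f$ {\it admissible} if
$$(n-2w^*)+|i|+j\le\varepsilon N.$$
In this case
\begin{equation}\label{adm}
N\ge2/\varepsilon,\qquad A\ge(1-\varepsilon)N/2,\qquad n\ge(1-\varepsilon)N.
\end{equation}
In particular, the size conditions of Lemma \ref{red} hold in all its applications below. All these notions are invariant under complementation.

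\begin{lemma}\label{neg}
If $i\le0$, then $\kappa(f)\ge1$.
\end{lemma}
\begin{proof}
We have $2\binom{m-1}A\ge\binom mA$ for $m\ge2A$, $m\ge1$. Since $n-j>2A$, Lemma \ref{deg} gives in all cases
$$|\supp(f)|\ge\binom{n-j}A=\binom{N+i}A\ge2^i\binom NA.\qedhere$$
\end{proof}

The next lemma describes a nearly optimal function on a few coordinates.

\begin{lemma}\label{local}
Let $f$ be an admissible function of type $(i,j)$ with $\kappa(f)\le1.005$, and put $S=|\supp(f)|$. Assume that $\kappa\ge1$ for all admissible functions with fewer coordinates. Let $T$ be a set of coordinates, $1\le|T|\le4$.

1. Let $g\not\equiv0$ be a linear combination of restrictions $f^\alpha$, $\alpha\in\{0,1\}^T$, with the same $|\alpha|$. If $\deg g\le j-k$, where $k\ge0$, then
\begin{equation}\label{tight}
|\supp(g)|\ge0.99\cdot2^{k-|T|}S.
\end{equation}

2. Suppose that $f$ has no relation in $T$. Then all the $f^\alpha$ are nonzero of degree exactly $j$, and any $q$ of them have at most $(q2^{-|T|}+0.01)S$ nonzeros in total.

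3. If $T$ consists of two pairs of twins from different classes, then $f$ has a relation in $T$.
\end{lemma}
\begin{proof}
1. The function $g$ has type $(i-|T|,j-k)$. Its parameters are $N'=N+k$ and $A'\ge A-4+k$. If $i-|T|>0$, then $g$ is admissible, and otherwise Lemma \ref{neg} applies. In both cases $\kappa(g)\ge1$. Since $N'\ge2A'$, by (\ref{adm}) we have
$$\binom{N'}{A'}\ge2^k\binom N{A'-k}\ge2^k\binom N{A-4}\ge2^k\Bigl(\frac{A-3}{N-A+4}\Bigr)^4\binom NA\ge2^k(1-36\varepsilon)\binom NA.$$
Now (\ref{tight}) follows from $(j-k)/N'\le j/N$ and $(1-36\varepsilon)/1.005>0.99$.

2. Take the decomposition from Lemma \ref{red}(2). Let $r\ge0$ be the least number such that $h_{j-r}(\alpha)\ne0$ for some $\alpha$. Every $f^\alpha$ has degree at most $j-r$. By (\ref{tight}), the number of nonzero restrictions is at most $2^{|T|-r}/0.99$. Hence $r\le|T|$, and since $|T|\le4$, this number is at most $2^{|T|-r}$.

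Some coefficient $p(\alpha)$ of $h_{j-r}(\alpha)$ is not identically zero. It has degree at most $r$, and $p(\alpha)\ne0$ implies $f^\alpha\not\equiv0$. By Lemma \ref{cube}, $p$ has exactly $2^{|T|-r}$ nonzeros, and they are precisely the $\alpha$ with $f^\alpha\not\equiv0$. If $r\ge1$, the same lemma gives a relation of $f$ in $T$. So $r=0$, and $h_j(\alpha)$ is nonzero and independent of $\alpha$. Finally, each restriction has at least $0.99\cdot2^{-|T|}S$ nonzeros, and all of them together have $S$ nonzeros. This gives the upper bound.

3. Let $T=\{u_1,u_2,v_1,v_2\}$ in this order, where $u_1,u_2$ are twins and $v_1,v_2$ are twins. Suppose that there is no relation in $T$. Put
$$P=f^{1100},\qquad Q=f^{1001}=f^{0110},\qquad R=f^{0011}.$$
By item 2, these three functions have fewer than $0.2S$ nonzeros in total. The function $P-2Q+R=(f_{u_1,v_1})_{u_2,v_2}$ has degree at most $j-2$. As $0.2<0.99/4$, it is zero by (\ref{tight}).

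Thus $P-Q=Q-R$. At each nonzero of this function the values of $P,Q,R$ are distinct, so at least two of them are nonzero. Hence $|\supp(P-Q)|<0.1S$. The degree of $P-Q$ is at most $j-1$ and $0.1<0.99/8$, so $P=Q=R$ by (\ref{tight}).

This means that $f_{u_1,v_1}$ vanishes wherever $x_{u_2}\ne x_{v_2}$. Its nonzeros therefore come from four of the sixteen restrictions, and there are at most $0.26S$ of them. As $0.26<0.99/2$, inequality (\ref{tight}) for the set $\{u_1,v_1\}$ gives $f_{u_1,v_1}\equiv0$. This is a contradiction.
\end{proof}

We also need a reduction that does not increase $\kappa$.

\begin{lemma}\label{step}
Let $f$ be a nonconstant admissible function of type $(i,j)$ without frozen coordinates. Suppose that at most one class of twins has more than three elements. Then there is an admissible function $g$ with $\kappa(g)\le\kappa(f)$ that is either a restriction of $f$ at one coordinate, of type $(i-1,j)$, or a partial difference of $f$, of type $(i-1,j-1)$.
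\end{lemma}
\begin{proof}
We may assume that $\Delta=n-2w\ge0$. If $\Delta\ge3$ and $\E y_u\le0$ for some $u$, let $g$ be the restriction to $x_u=0$. If $\E y_uy_v\ge-16/n$ for some $u,v$ that are not twins, let $g=f_{u,v}$. In both cases $g$ is nonzero and admissible, with the same $N$ and $A$ as $f$. The inequality $\kappa(g)\le\kappa(f)$ follows from (\ref{avg}) and $1+16/n\le e^{20/N}$.

Suppose that neither choice is possible. Let $V$ be a largest class, $L$ its complement and $l=|L|\ge1$. Every $u\in L$ has at most three twins, counting itself. Hence
$$\E Y_L^2\le3l\qquad\text{and}\qquad0\le\E Y_L^2\le3l-\frac{16}n\,l(l-3).$$
So $l\le3+3n/16\le n/2$. Next, $\Delta\,\E Y_L\ge-2l$. Indeed, this is trivial for $\Delta\le2$, and for $\Delta\ge3$ all the $\E y_u$ are positive. As $Y_V=\Delta-Y_L$, we get
$$-5l\le\Delta\,\E Y_L-\E Y_L^2=\E Y_LY_V<-\frac{16}n\,l(n-l)\le-8l,$$
a contradiction.
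\end{proof}

\begin{proposition}\label{bal}
Let $f$ be an admissible function of type $(i,j)$.

1. We have $\kappa(f)\ge1$.

2. If $f$ is not constant and $\kappa(f)\le1.005$, then $f$ has a relation.
\end{proposition}
\begin{proof}
1. Take a counterexample with the least $n$, and assume that $\Delta=n-2w\ge0$. By Lemma \ref{neg} we have $i\ge1$, so $f$ is not constant. Lemma \ref{local} applies to $f$.

Suppose that $f$ has a frozen coordinate. The nonzero restriction at it is admissible of type $(i,j-1)$. It has the same $N$ and the same number of nonzeros, and its parameter $A$ is not smaller. So it is a smaller counterexample. Hence no coordinate is frozen.

Suppose that some four coordinates are equal on $\supp(f)$. The corresponding restrictions $f^{0000}$ and $f^{1111}$ are nonzero. After one of the four coordinates is fixed, the other three are frozen. So by Lemma \ref{red} both restrictions have type $(i-1,j-3)$, and they are admissible with the same $N$. Let $A_0$ and $A_1$ be their parameters $A$.

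We have $A_1=w-j-1$. If $\Delta\le1$, then $A_0\ge A_1=A$. If $\Delta\ge2$, then $A_1=A-1$. In this case the value of $w^*$ for $J(n-4,w)$ is at least $w-2$, so $A_0\ge A+1$. In both cases
$$\binom N{A_0}+\binom N{A_1}\ge2\sqrt{\binom N{A_0}\binom N{A_1}}\ge\frac{2A}{A+1}\binom NA\ge2e^{-3/N}\binom NA.$$
Both restrictions have $\kappa\ge1$, and adding their supports gives $\kappa(f)\ge e^{57/N}>1$. Hence no four coordinates are equal on $\supp(f)$.

Let $V$ be a class with at least four elements. No $u\in V$ takes part in a relation. Indeed, a relation between $u$ and $v\notin V$ would hold for all $u\in V$, making the coordinates of $V$ equal. A relation inside $V$ would hold for all pairs in $V$. This is impossible for $x_u=1-x_v$, and it has just been excluded for $x_u=x_v$. By Lemma \ref{local}(3), there is at most one such class. Now Lemma \ref{step} gives a smaller counterexample.

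2. Again take a counterexample with the least $n$, and put $S=|\supp(f)|$. By item 1, Lemma \ref{local} applies. As $f$ has no relation, at most one class of twins has more than one element.

Let $j=1$, so that $f=\gamma_0+\sum_u\gamma_ux_u$. Two coordinates are twins exactly when their coefficients are equal. Suppose that some three coefficients are distinct. At each vertex at least two of the corresponding restrictions $f^{100},f^{010},f^{001}$ are nonzero. By Lemma \ref{local}(2), the nonzero constant $f^{100}-f^{010}$ then has at most $\frac12(\frac38+0.01)S<0.99S/4$ nonzeros, contrary to (\ref{tight}).

So there are two classes, and one of them is a single coordinate $u$. Then $f$ depends only on $x_u$, and it has no zeros because $u$ is not frozen. For $v\ne u$ the nonzero constant $f_{u,v}$ has at most $\frac12(\frac12+0.01)S$ nonzeros, again contrary to (\ref{tight}).

Let $j\ge2$, and take $g$ from Lemma \ref{step}. It suffices to show that $g$ is not constant and has no relation, for then it is a smaller counterexample. If $g$ is a restriction, both claims follow from Lemma \ref{local}(2) for sets of at most three coordinates.

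Let $g=f_{u,v}$. It has at most $0.51S$ nonzeros, so (\ref{tight}) excludes $\deg g\le j-2$, and $g$ is not constant. Suppose that $g$ has a relation in $\{u',v'\}$. Then its nonzeros come from four of the sixteen restrictions of $f$ at $\{u,v,u',v'\}$. So $|\supp(g)|\le0.26S$, contrary to (\ref{tight}).
\end{proof}

\section{Main result}

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $1\le i\le w$, $n\ge2w$ and $n\ge Ci$, and let $f$ be a $\lambda_i(n,w)$-eigenfunction of $J(n,w)$.

1. If $n>2w$, then
$$|\supp(f)|\ge2^i\binom{n-2i}{w-i},$$
with equality if and only if $f$ is equivalent to $f^{i,w,n}$.

2. If $n=2w$, then
$$|\supp(f)|\ge2^i\binom{n-2i}{w-i-1},$$
with equality if and only if $f$ is equivalent to $g^{i,w}$.
\end{theorem}
\begin{proof}
The two functions attain the bounds by Proposition \ref{constr}. Put
$$\rho=\varepsilon/2,\qquad N=n-2i,\qquad a=w-i,\qquad B=2^i\binom Na.$$
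The constant $C$ is taken large in terms of $\rho$; the value $C=10^{17}$ satisfies all the requirements below.

We use induction on $i$. The condition $n\ge Ci$ is inherited by the pair $(n-2,i-1)$. For $i=1$ the inductive hypothesis is replaced by the fact that a $\lambda_0$-eigenfunction is a nonzero constant. We may assume that $|\supp(f)|\le B$.

\medskip
{\it Case 1: $n-2w\ge\rho n$.} By Lemma \ref{red}(1) and induction, every nonzero partial difference of $f$ has at least $B/2$ nonzeros. So $|\supp(f)|\ge B/2$, and by (\ref{avg})
\begin{equation}\label{negcor}
\E y_uy_v\le0\qquad\text{whenever $u$ and $v$ are not twins.}
\end{equation}

We claim that some class of twins has at least $(1-\rho/2)n$ elements. Otherwise the coordinates can be split into two unions of classes $P$ and $Q$, each of size at least $\rho n/2$. Indeed, take for $P$ a class of at least this size if there is one, and otherwise add classes to $P$ until this size is reached.

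For a uniformly random vertex of $J(n,w)$ the mean of $Y_P$ is at least $\rho|P|$. By Hoeffding's inequality for sampling without replacement \cite{Hoeffding}, the probability that $Y_P\le\rho|P|/2$ is at most $e^{-\rho^2|P|/8}\le e^{-\rho^3n/16}$. The same holds for $Q$. On the other hand,
$$\frac{|\supp(f)|}{\binom nw}\ge\frac{\binom{n-2i}{w-i}}{\binom nw}\ge\frac{(i!)^2}{n^{2i}}\ge\Bigl(\frac i{en}\Bigr)^{2i}\ge(eC)^{-2n/C}\ge e^{-\rho^3n/32}.$$
So the proportion of $x\in\supp(f)$ with $Y_P\le\rho|P|/2$ or $Y_Q\le\rho|Q|/2$ is at most $2e^{-\rho^3n/32}$. As $n\ge C$, this is less than $\rho^4/32$. For these $x$ we have $Y_PY_Q\ge-n^2$, and for all the others $Y_PY_Q\ge\rho^4n^2/16$. Hence $\E Y_PY_Q>0$, which contradicts (\ref{negcor}) and proves the claim.

Thus there are $t=n-\lfloor\rho n/2\rfloor$ pairwise twin coordinates. Since $n\ge Ci$, we have $t\le n-2i$ and $t-2w\ge\rho n/2\ge2\sqrt{(i+1)n}$. Proposition \ref{big} finishes this case.

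\medskip
{\it Case 2: $n-2w<\rho n$.} The function $f$ has type $(i,i)$. It is admissible, because
$$n-2w^*+2i\le\rho n+2+2i\le\varepsilon N.$$
Its parameter $A$ is $a$ or $a-1$, so by (\ref{adm})
$$\kappa(f)\le e^{20\varepsilon}\,\frac{1+\varepsilon}{1-\varepsilon}<1.005.$$
By Proposition \ref{bal}(2), $f$ has a relation. No coordinate is frozen, since Lemma \ref{red}(3) would give a function of type $(i,i-1)$. So $x_u=1-x_v$ or $x_u=x_v$ on $\supp(f)$ for some $u\ne v$.

Consider the four restrictions at $T=\{u,v\}$. Two of them are zero. The other two have type $(i-1,i-1)$, because $v$ becomes frozen once $x_u$ is fixed. In the notation of Lemma \ref{red}(2), this means that $f^\alpha=h_{i-1}(\alpha)$ for all $\alpha$. The map $h_{i-1}$ is affine in $\alpha$, so
$$h_{i-1}(00)+h_{i-1}(11)=h_{i-1}(10)+h_{i-1}(01),$$
and both terms on one side of this equality vanish. Therefore there is a nonzero $h\in\HH_{i-1}$ in the remaining variables such that
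$$f=(x_u-x_v)h\qquad\text{or}\qquad f=(x_u+x_v-1)h.$$

Let $f=(x_u-x_v)h$. Then $f$ has twice as many nonzeros as $h$ has on $J(n-2,w-1)$. For $i\ge2$ the bound and the case of equality follow by induction, both for $n>2w$ and for $n=2w$. For $i=1$ the function $f$ is equivalent to $f^{1,w,n}$. This is the required conclusion for $n>2w$, and for $n=2w$ the inequality of item 2 is strict.

Let $f=(x_u+x_v-1)h$. Since $\deg h<i$, Theorem \ref{harm}(2) for the graphs $J(n-2,w-2)$ and $J(n-2,w)$ gives
$$0=\langle f,h\rangle=c(h)\left(\binom N{a-1}-\binom N{a+1}\right).$$
Hence $N=2a$, that is, $n=2w$. Complementation exchanges these two graphs and preserves $h$ up to sign. So $f$ has twice as many nonzeros as $h$ has on $J(n-2,w-2)$. By item 1 for this graph, $|\supp(f)|\ge2^i\binom N{a-1}$. In the case of equality, item 1 and Theorem \ref{harm}(1) show that the polynomial $h$ is a multiple of a product of $i-1$ differences of disjoint pairs of variables. Then $f$ is equivalent to $g^{i,w}$.
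\end{proof}

Let $n_0(i,w)$ be the least integer $n_0\ge2w$ such that the conclusion of item 1 holds for all $n\ge n_0$. We take $C$ to be an integer.

\begin{corollary}
For all $1\le i\le w$ we have $n_0(i,w)\le\max(2w+1,Ci)$. If $2w\ge Ci$, then $n_0(i,w)=2w+1$.
\end{corollary}

In Theorem \ref{main} every extremal function comes from a $\lambda_1$-eigenfunction by the operation of Proposition \ref{constr}(1). It is natural to ask whether this is so for all parameters. The examples below show that it is not, and that the condition $n\ge Ci$ cannot be dropped from either item. The first example is based on \cite{MVV}.

\begin{proposition}\label{ex}
The following graphs have $\lambda_i$-eigenfunctions with the indicated number of nonzeros:
$$\begin{array}{llcc}
\text{graph}&&\text{nonzeros}&\text{formula of Theorem \ref{main}}\\
J(2i+8,i+3),&i\ge1&55\cdot2^i&56\cdot2^i\\
J(2i+4,i+2),&i\ge2&3\cdot2^i&4\cdot2^i\\
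J(2i+6,i+3),&i\ge3&12\cdot2^i&15\cdot2^i
\end{array}$$
\end{proposition}
\begin{proof}
By Proposition \ref{constr}(1), it is enough to treat the least $i$ in each row.

The function $x_1+\dots+x_5-2$ on $J(10,4)$ has zero sum and $210-100=110$ nonzeros.

For $J(8,4)$, split the coordinates into sets $P,Q,R$ of sizes $3,3,2$ and take $(Y_P-Y_Q)Y_R$. This function is even under complementation, so it is orthogonal to $U_1$. It changes sign when $P$ and $Q$ are exchanged, so it is orthogonal to $U_0$. Its nonzeros are the vertices with $(3,1,0)$, $(1,3,0)$, $(2,0,2)$ or $(0,2,2)$ ones in $P,Q,R$. There are $12$ of them.

For $J(12,6)$, take $Y_PY_QY_R$ with three sets of size $4$. This function is odd under complementation, so it is orthogonal to $U_0$ and $U_2$. It is invariant under a transitive group of permutations of the coordinates, so it is orthogonal to $U_1$. Its nonzeros have $(4,1,1)$ or $(0,3,3)$ ones in the three sets, in some order. There are $96$ of them.
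\end{proof}

By \cite{MVV}, a $\lambda_1$-eigenfunction of $J(2m,m)$ has at least $2\binom{2m-2}{m-2}$ nonzeros. So in the last two rows no function that comes from a $\lambda_1$-eigenfunction is extremal.

We made no attempt to optimize $C$, and the range $2i\le n<Ci$ remains open in general. Proposition \ref{ex} shows that the condition $n\ge Ci$ cannot be replaced by $n\ge2i+8$. We do not know whether $n\ge2i+c$ is sufficient for some constant $c$.

\end{document}
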